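\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Dom}{\operatorname{Dom}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title[Higher direct images of $q$-semipositive bundles]{Optimal positivity of higher direct images of $q$-semipositive bundles with singular metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We shall prove that a $q$-semipositive singular metric on a vector bundle over a K\"ahler total space induces a Griffiths-semipositive metric on the $q$-th adjoint direct image. The fibres may be singular and their cohomology may jump. More precisely, the direct image is decomposably semipositive in degree $q$ and Nakano-semipositive in every higher degree. Examples show that this is optimal: for $q\geq1$ the $q$-th direct image may admit no Nakano-semipositive metric at all.
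\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Set up}
Throughout the paper, $(\X,\omega)$ is a K\"ahler manifold of dimension $N=n+m$ and $B$ is a connected complex manifold of dimension $m\geq1$. The map $\pi:\X\to B$ is proper and holomorphic, and it sends each component of $\X$ onto $B$. It need not be a submersion. Let $E$ be a holomorphic vector bundle on $\X$ with a possibly singular Hermitian metric $h$. Let $\E=\E(h)$ be the sheaf of holomorphic sections of $E$ that are locally $L^2$ for $h$. We shall study
\[
\F^k:=R^k\pi_*(K_{\X/B}\otimes\E).
\]
For the metrics considered below, $\F^k$ is coherent. For almost every $t$, its fibre $\F^k(t)$ is the $L^2$-Dolbeault cohomology of $X_t:=\pi^{-1}(t)$ in bidegree $(n,k)$. The norm of the harmonic representative defines the \emph{$L^2$-metric} on $\F^k$ (see Section \ref{ss:metric}).

If $h$ is smooth and $\alpha$ is an $E$-valued $(N,k)$-form, then in an orthonormal frame
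\begin{equation}\label{eq:A}
\langle[i\Theta(E,h),\Lambda]\alpha,\alpha\rangle=\sideset{}{'}\sum_{|K|=k-1}\sum_{j,l}\langle\Theta_{j\bar l}\,\alpha_{jK},\alpha_{lK}\rangle .
\end{equation}
A smooth metric is \emph{$q$-semipositive} if \eqref{eq:A} is nonnegative for $k=q+1$. For $q=0$ this is Nakano-semipositivity. For a line bundle it says that any $q+1$ eigenvalues of the curvature have a nonnegative sum.

Much is known when $q=0$. For submersions and smooth metrics, Nakano-semipositivity of $\F^0$ is due to Berndtsson \cite{Bern09}, and that of all $\F^k$ to Mourougane--Takayama \cite{MT08}. See \cite{Tak24} for singular fibres, and \cite{PT18,HPS18,IMW24} for $\F^0$ when $(E,h)$ is a pseudo-effective line bundle. All the $\F^k$ of a pseudo-effective line bundle were treated very recently by Qing--Zhou--Zhu \cite{QZZ26}, and by Watanabe \cite{Wat26} for metrics with analytic singularities.

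For $q\geq1$, Wang \cite[Theorem 1.1]{Wang16} proved that $\F^q$ is Griffiths-semipositive if $h$ is smooth and $q$-semipositive, $\pi$ is a submersion, and

\medskip
\textbf{A:} \emph{the function $t\mapsto\dim H^{n,q}(E_t)$ is constant.}
\medskip

\noindent He obtained Nakano-semipositivity under a further condition on the harmonic forms. We shall remove $\mathbf A$ and both smoothness assumptions, and determine exactly how positive $\F^q$ has to be.

\subsection{Main result}
We first extend $q$-semipositivity to singular metrics. The definition is local.

\begin{definition}\label{de:q}
A singular metric $h$, finite almost everywhere, is $q$-semipositive if near each point it is the pointwise limit of an increasing sequence of smooth metrics $h_\nu$ such that:
\begin{enumerate}
\item[(a)] $i\Theta(E,h_\nu)\geq-C\omega\otimes\mathrm{Id}$ in the sense of Nakano, with $C$ independent of $\nu$;
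\item[(b)] $[i\Theta(E,h_\nu),\Lambda]\geq-\delta_\nu$ on $(N,q+1)$-forms, where the functions $\delta_\nu\geq0$ tend to $0$ almost everywhere.
\end{enumerate}
\end{definition}

The main example is $h=h_0e^{-\varphi}$, where $h_0$ is smooth, $\varphi$ is any quasi-plurisubharmonic function, and $i\Theta(E,h_0)+i\partial\dbar\varphi\otimes\mathrm{Id}$ is $q$-semipositive in the sense of currents. Indeed, one can convolve a local plurisubharmonic part of $\varphi$. The Hessians of the convolutions converge almost everywhere to the absolutely continuous part of the Hessian.

In the same way, multiplying $h$ by $e^{-\Psi}$ with $\Psi$ plurisubharmonic preserves $q$-semipositivity. Moreover, $q$-semipositivity implies $(q+1)$-semipositivity: apply (b) to the contractions of an $(N,q+2)$-form with the vectors of an orthonormal frame, and add up.

A curvature tensor is called \emph{decomposably semipositive} if it is a sum $\Theta'+\Theta''$, with $\Theta'$ Nakano-semipositive and $\Theta''$ dual-Nakano-semipositive:
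\[
\sum(\Theta'_{j\bar k}u_j,u_k)\geq0,\qquad\sum(\Theta''_{j\bar k}u_k,u_j)\geq0 .
\]
This is strictly stronger than Griffiths-semipositivity when the dimension and the rank are at least $3$ (see \cite{Choi75,Fin22}).

By a singular metric on a coherent sheaf $\F$ we mean one on $\F/\mathrm{torsion}$, over the set $B'\subset B$ where this quotient is locally free.

\begin{definition}\label{de:pos}
A singular metric $H$ on $\F$, with dual $H^*$,
\begin{enumerate}
\item is Griffiths-semipositive if $\log|\xi|_{H^*}$ is plurisubharmonic or identically $-\infty$ for every local homomorphism $\xi:\F\to\OO_B$;
\item has the minimal extension property if, for every coordinate ball $D\subset B$ with centre in $B'$, every unit vector at the centre is the value of some $s\in\Gamma(D,\F)$ such that the mean of $|s|^2_H$ over $D$ is at most $1$;
\item is decomposably semipositive if, locally on $B'$, $H^*$ is a bounded almost everywhere limit of duals of smooth metrics with decomposably semipositive curvature;
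\item is Nakano-semipositive if the following holds for every Stein open set $D\subset B$ and every smooth strictly plurisubharmonic $\psi$ on $D$. Each $\dbar$-closed $\F$-valued $(m,1)$-form $f$ on $D\cap B'$ can be written as $f=\dbar g$ with
\[
\int_D|g|_H^2e^{-\psi}\leq\int_D|f|^2_{H,\,i\partial\dbar\psi}\,e^{-\psi},
\]
provided the right hand side is finite.
\end{enumerate}
\end{definition}

Items (1) and (2) follow \cite{PT18,HPS18}, and (4) follows \cite{DNWZ23}. For smooth metrics, (1), (3) and (4) are the usual curvature conditions. We can now state the main theorem.

\begin{theorem}\label{th:main}
Assume that $h$ is $q$-semipositive. Then the $L^2$-metric on $\F^q$ agrees almost everywhere with a unique Griffiths-semipositive singular metric $H$. This metric has the minimal extension property and is decomposably semipositive.
\end{theorem}

The theorem applies to every $\F^k$ with $k\geq q$. Above degree $q$ we get more.

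\begin{theorem}\label{th:nakano}
Assume that $h$ is $q$-semipositive, and that $k>q$ or $k=q=0$. Then $\F^k$ is torsion-free and its metric $H$ is Nakano-semipositive.
\end{theorem}

For smooth families we can also control the fibres where $\mathbf A$ fails, and the torsion of $\F^q$.

\begin{theorem}\label{th:smooth}
Assume that $\pi$ is a submersion and that $h$ is smooth and $q$-semipositive. Then $\F^q(t)=H^{n,q}(E_t)$ for every $t\in B$, so that
\[
\mathbb V:=\bigcup_{t\in B}H^{n,q}(E_t)^*
\]
is the linear space associated with $\F^q$. The dual $L^2$-norm is continuous on $\mathbb V$, and its logarithm is subharmonic or identically $-\infty$ on every holomorphic disc in $\mathbb V$.
\end{theorem}

It is natural to hope that $\F^q$ is always Nakano-semipositive. This is false, and Theorem \ref{th:main} gives the best possible curvature condition.

\begin{theorem}\label{th:sharp}
Let $1\leq q\leq n$. Each of the following occurs for a smooth $q$-semipositive bundle on a product $Y\times B$, with $Y$ projective of dimension $n$.
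\begin{enumerate}
\item $B=\PP^3$, $\mathbf A$ holds, the vector bundle $\F^q$ admits no smooth Nakano-semipositive metric, and $\F^{q-1}=\OO(-1)$.
\item $B$ is a small ball, $\mathbf A$ holds, and the curvature of $\F^q$ at the centre is any prescribed sum of a Nakano-positive and a dual-Nakano-semipositive tensor.
\item $B$ is a small ball and $\F^q$ is any prescribed germ of a coherent sheaf.
\end{enumerate}
\end{theorem}

\textbf{Remark}: Under all the assumptions of \cite{Wang16}, decomposability can be read off from the curvature formula of that paper, although it is not stated there. For pseudo-effective line bundles, torsion-freeness is due to Matsumura \cite{Mat22}, and properties (1), (2), (4) of Definition \ref{de:pos} are \cite[Theorem 1.6]{QZZ26}. For smooth $q$-semipositive metrics and submersions, Huang \cite{Hu26} proved an extension theorem with a non-sharp constant and the local freeness of $\F^k$ for $k>q$. This gives the first assertion of Theorem \ref{th:smooth}. To our knowledge, Theorems \ref{th:main} and \ref{th:nakano} are new for $q\geq1$, and for singular metrics of higher rank they are new even when $q=0$.

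\subsection{Applications}
The first application is a vanishing theorem of Koll\'ar type.

\begin{corollary}\label{co:van}
Assume that $h$ is $q$-semipositive, $B$ is compact and $L$ is a positive line bundle on $B$. Let $j\geq1$. Then
\[
H^j(B,K_B\otimes L\otimes\F^k)=0
\]
if $k>q$, and also if $k=q$ and $j\geq m-1$.
\end{corollary}

The example in Theorem \ref{th:sharp}(1) shows that $m-1$ cannot be replaced by $m-2$.

The second application concerns the generalized Weil-Petersson metric of \cite{Wang16}. For a submersion, $\|v\|_{WP}$ is the norm of the Kodaira-Spencer class $\kappa(v)$ in $H^{n,n-1}(T^*_{X_t})^*$. Theorem 1.2 of \cite{Wang16} is about its upper semicontinuous regularization. We shall see that no regularization is needed.

\begin{corollary}\label{co:wp}
Assume that $\pi$ is a submersion and that $T^*_{\X/B}$ has a smooth $(n-1)$-semipositive metric. Then $\|\cdot\|_{WP}$ is continuous on $T_B$, and $\log\|\cdot\|_{WP}$ is plurisubharmonic or identically $-\infty$ on $T_B$.
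\end{corollary}

\subsection{List of notations}\ \

\medskip
1. $\X_D:=\pi^{-1}(D)$; $E_t$ and $h_t$ are the restrictions of $E$ and $h$ to $X_t$.

2. $t=(t^1,\dots,t^m)$ are local coordinates on $B$. We trivialize $K_B$ by $dt:=dt^1\wedge\dots\wedge dt^m$ and put $d\mu:=i^{m^2}dt\wedge\overline{dt}$. Functions and forms on $B$ are identified with their pull-backs.

3. $\iota_j$ is the pointwise adjoint of $d\bar t^j\wedge\cdot$. A form $U$ is \emph{vertical} if $\iota_jU=0$ for all $j$.

4. $U_t:=\mathbf u|_{X_t}$, for an $(N,k)$-form $U=\mathbf u\wedge dt$ and a regular value $t$.

5. $*$ is the complex linear Hodge star operator.

6. $\dbar$ on an $L^2$-space is the maximal closed extension, and $\dbar^*$ is its Hilbert adjoint. ``Closed'' for forms means $\dbar$-closed.

\section{Motivation: product families}

We begin with the examples, since they show which conclusions can be expected.

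\begin{proposition}\label{pr:coker}
Let $\sigma:G_1\to G_0$ be a holomorphic map, not necessarily of constant rank, between Nakano-positive vector bundles on a K\"ahler manifold. Let $B$ be a relatively compact domain in that manifold, and let $1\leq q\leq n$. Put $Y=\PP^1\times\PP^{q-1}\times\PP^{n-q}$. Then there are a K\"ahler form and a smooth $q$-semipositive bundle on $Y\times B$ such that
\[
\F^{q-1}=\ker\sigma,\qquad\F^q=\operatorname{coker}\sigma .
\]
The $L^2$-metric on $\F^q$ is a constant multiple of the quotient metric.
\end{proposition}

\begin{proof}
Regard the Fubini-Study form $\beta$ of $\PP^1$ as a $K_{\PP^1}$-valued $(0,1)$-form. On $\PP^1\times B$, give the orthogonal sum $E'=G_0\oplus(G_1\otimes K_{\PP^1}^{-1})$ the holomorphic structure
\[
\dbar(w,s)=(\dbar w+\beta\,\sigma(s),\ \dbar s).
\]
Put $E=E'\otimes K^{-1}_{\PP^{n-q}}$ on $Y\times B$, where all the projective spaces carry their standard metrics. Write
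\[
Y\times B=Y'\times Y'',\qquad Y'=\PP^1\times\PP^{q-1},\quad Y''=\PP^{n-q}\times B,
\]
and let $\omega=\omega_{Y'}+\varepsilon\,\omega_{Y''}$.

On each slice $\{y\}\times Y''$ the form $\beta$ pulls back to zero. Thus $E$ restricts to $(G_0\oplus G_1)\otimes K^{-1}_{\PP^{n-q}}$, which is Nakano-positive. Take an $\omega$-orthonormal frame whose first $q$ vectors span $T_{Y'}$. For an $(N,q+1)$-form $\alpha$, the expression \eqref{eq:A} is at least
\[
c\,\varepsilon^{-1}\sideset{}{'}\sum_K\sum_{j>q}|\alpha_{jK}|^2-C\varepsilon^{-1/2}|\alpha|^2,
\]
with $c,C>0$ independent of $\varepsilon\leq1$. Every multi-index of length $q+1$ contains an index greater than $q$, so the double sum is at least $|\alpha|^2$. Hence $E$ is $q$-semipositive for small $\varepsilon$.

Let $p:\PP^1\times B\to B$ be the projection. The K\"unneth formula gives $\F^k=R^{k-q+1}p_*(K_{\PP^1}\otimes E')$. The extension
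\[
0\to K_{\PP^1}\otimes G_0\to K_{\PP^1}\otimes E'\to G_1\to0
\]
has connecting map $G_1\to G_0\otimes H^1(\PP^1,K_{\PP^1})$ equal to $\sigma\otimes[\beta]$, up to sign. This identifies $\F^{q-1}$ and $\F^q$. If $w\in(G_0)_t$ is orthogonal to the image of $\sigma(t)$, then the $(1,1)$-form $(w\beta,0)$ on $\PP^1$ is orthogonal to all exact forms, hence harmonic. Products of harmonic forms are harmonic, and the last assertion follows.
\end{proof}

\textbf{Proof of Theorem \ref{th:sharp}}: (1) The Koszul complex of $x_0^2,\dots,x_3^2$ on $\PP^3$, twisted by $\OO(7)$, is the exact sequence
\[
0\to\OO(-1)\to\OO(1)^{\oplus4}\xrightarrow{\ \sigma\ }\OO(3)^{\oplus6}\to\OO(5)^{\oplus4}\to\OO(7)\to0 .
\]
Apply Proposition \ref{pr:coker} to $\sigma$. Then $\F^{q-1}=\OO(-1)$, and $\F^q$ is the kernel of the last surjection. Since $\sigma$ has constant rank, $\mathbf A$ holds. Moreover
\[
H^1\big(\PP^3,K_{\PP^3}\otimes\F^q(1)\big)=\operatorname{coker}\big(H^0(\OO(2))^{\oplus4}\to H^0(\OO(4))\big)\neq0,
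\]
because $x_0x_1x_2x_3$ is not in the ideal $(x_0^2,\dots,x_3^2)$. By Nakano's vanishing theorem, $\F^q(1)$ is not Nakano-positive for any metric. So $\F^q$ is not Nakano-semipositive for any metric.

(2) Let $\Theta'$ be Nakano-positive and $\Theta''$ dual-Nakano-semipositive on $\C^r$. Diagonalizing $\Theta''$, we find vectors $w_{aj}\in\C^r$ with
\[
(\Theta''_{j\bar k}u,v)=\sum_{a=1}^l(u,w_{ak})(w_{aj},v).
\]
Let $G$ be the trivial bundle $\C^r$ with a metric that is normal at $0$ and has curvature $\Theta'$ there. Let $G_1$ be the trivial bundle with basis $e_1,\dots,e_l$ and metric $e^{-|t|^2}$. Put $G_0=G\oplus G_1$ and $\sigma(e_a)=(\sum_jt^jw_{aj},\,e_a)$. Then $\operatorname{coker}\sigma\simeq G$, and the dual of the quotient metric is
\[
|\xi|^2_{G^*}+e^{|t|^2}\sum_a\Big|\sum_jt^j\xi(w_{aj})\Big|^2 .
\]
Hence the curvature of the quotient at $0$ is $\Theta'+\Theta''$.

(3) Take a local presentation $\sigma:\OO^{\oplus a}\to\OO^{\oplus b}$ of the sheaf, and the metric $e^{-|t|^2}$ on both bundles. \qed

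\medskip
\textbf{Remark}: In (2), take $m=r=2$, $l=1$, let $w_{11},w_{12}$ be an orthonormal basis, and let $\Theta'$ be small. Testing on $u_1=w_{12}$, $u_2=-w_{11}$ shows that the $L^2$-metric can fail to be Nakano-semipositive already over a surface.

\section{The basic estimate}

From now on $h$ is $q$-semipositive. The usual way to handle a singular metric is to regularize it globally and to work with complete K\"ahler metrics off the poles. But changing $\omega$ may destroy $q$-semipositivity, and our regularizations are only local. We shall instead prove the Bochner inequality for $h$ itself.

\subsection{Local $L^2$-theory}\label{ss:local}
This subsection uses only condition (a) of Definition \ref{de:q}. In a small coordinate ball, the metrics $h_\nu e^{-C'|z|^2}$ are Nakano-positive for a fixed $C'$. So the H\"ormander-Demailly estimate \cite{Hor65,Dem82} and the Ohsawa-Takegoshi theorem \cite{OT87,GZ15} hold for $h_\nu$, with constants independent of $\nu$. Weak limits give the following facts for $h$.

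\begin{enumerate}
\item[(L1)] On a ball of radius $\varepsilon$ in such a chart, every closed $L^2$-form $F$ of bidegree $(N,k)$, $k\geq1$, equals $\dbar V$ with $\|V\|\leq C\varepsilon\|F\|$.
\item[(L2)] A holomorphic section on a coordinate subspace that is $L^2$ for the restricted metric extends locally to a section of $\E$.
\item[(L3)] $\E$ is coherent.
\end{enumerate}
Here (L3) follows from the same estimates by Nadel's argument, as in \cite{dC98}.

By (L1), the forms $U$ with $U$ and $\dbar U$ locally $L^2$ give a fine resolution of $K_\X\otimes\E$. By (L2), applied to points, $\E=\OO(E)$ outside a nowhere dense analytic set. So $h$ is locally integrable outside that set, and $\dbar$ is densely defined.

Call a form \emph{admissible} if it is locally a finite sum of products of sections of $\E$ with smooth scalar forms. The $\dbar$ of an admissible form is admissible. A \v Cech cocycle and a partition of unity give a closed admissible representative of any cohomology class.

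\begin{lemma}\label{le:dense}
On a compact complex manifold of dimension $n$, with a metric satisfying (a), admissible $(n,k)$-forms are dense in $\Dom\dbar$ for the graph norm.
\end{lemma}

\begin{proof}
We show by induction on $k$ that any $b\in\Dom\dbar$ with compact support in a small chart lies in the closure $\mathcal A$ of the admissible forms. Cover the support by balls $W_i$ of radius $\varepsilon$ with bounded overlap. Take $\chi_i\in C_c^\infty(W_i)$ with $0\leq\chi_i\leq1$, $|d\chi_i|\leq C/\varepsilon$ and $\sum\chi_i=1$ on the support of $b$. By (L1), solve
\[
\dbar e_i=\dbar b\ \text{ on }W_i,\qquad\|e_i\|\leq C\varepsilon\|\dbar b\|_{W_i}.
\]
If $k=0$, then $b-e_i$ is holomorphic, so $\chi_i(b-e_i)$ is admissible. If $k\geq1$, then $b-e_i=\dbar c_i$ by (L1). Cut off $c_i$ away from the support of $\chi_i$, and approximate it in the graph norm by admissible forms $c_{i,l}$. Then $\chi_i\dbar c_{i,l}\to\chi_i(b-e_i)$ in the graph norm.

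In both cases $b-r_\varepsilon\in\mathcal A$, where $r_\varepsilon=\sum\chi_ie_i$. We have $\|r_\varepsilon\|=O(\varepsilon)$ and $\|\dbar r_\varepsilon\|=O(1)$. So $r_\varepsilon\to0$ weakly in the Hilbert space $\Dom\dbar$. Since $\mathcal A$ is weakly closed, $b\in\mathcal A$.
\end{proof}

\subsection{The Bochner inequality}
Let $\Omega=\X_D$, where $D\Subset B$ is a Stein open set, or $D=B$ if $B$ is compact. The intersection of $\Omega$ with any coordinate ball is Stein. Let $\psi$ be a smooth real function near $\overline\Omega$. Norms and adjoints are taken on $\Omega$, with respect to $\omega$ and $he^{-\psi}$.

\begin{proposition}\label{pr:bochner}
Let $k\geq q+1$ and let $\alpha\in\Dom\dbar\cap\Dom\dbar^*$ be of bidegree $(N,k)$. Then $\dbar{*\alpha}$ is $L^2$, and
\begin{equation}\label{eq:bochner}
\|\dbar\alpha\|^2+\|\dbar^*\alpha\|^2\geq\|\dbar{*\alpha}\|^2+([i\partial\dbar\psi,\Lambda]\alpha,\alpha).
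\end{equation}
The same holds if $e^{-\psi}$ is a smooth metric on a line bundle that twists $E$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We first prove the statement with $\Omega$ replaced by $G=\Omega\cap W$, where $W$ is a coordinate ball near whose closure the $h_\nu$ are defined. We may assume that (b) holds in degree $k$. By (a), we may also assume that the $\delta_\nu$ are uniformly bounded. Exhaust $G$ by an increasing sequence of smoothly bounded pseudoconvex open sets $G_\nu\Subset G$. Write $\|\cdot\|_\nu$ for the norm on $G_\nu$ with respect to $h_\nu e^{-\psi}$. These norms increase to $\|\cdot\|$.

Let $\Gamma=\{(\dbar c,-c):c\in\Dom\dbar\}$, with $c$ of bidegree $(N,k-1)$. Let $\Gamma_\nu$ be the corresponding closed subspace for $\|\cdot\|_\nu$. The pair $x=(\alpha,\dbar^*\alpha)$ is orthogonal to $\Gamma$. On $G_\nu$, decompose
\[
x=x_\nu+y_\nu,\qquad x_\nu\perp\Gamma_\nu,\quad y_\nu\in\Gamma_\nu .
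\]
Then $x_\nu=(\alpha_\nu,\dbar_\nu^*\alpha_\nu)$ with $\alpha_\nu\in\Dom\dbar^*_\nu$, and $\dbar\alpha_\nu=\dbar\alpha$. Also $\|x_\nu\|_\nu\leq\|x\|$.

Pass to a subsequence along which $\|x_\nu\|_\nu$ tends to its lower limit and $x_\nu$ converges weakly, for each fixed $\|\cdot\|_{\nu_0}$, to some $x'$. By monotone convergence, $\|x'\|\leq\liminf\|x_\nu\|_\nu$. The relation defining $\Gamma$ passes to limits of distributions, so $x-x'\in\Gamma$. Since $x\perp\Gamma$, we get $\|x\|\leq\|x'\|$. Therefore
\begin{equation}\label{eq:strong}
\|y_\nu\|_\nu^2=\|x\|_\nu^2-\|x_\nu\|_\nu^2\longrightarrow0 .
\end{equation}

On $G_\nu$ all the data are smooth up to the boundary. The Morrey-Kohn-H\"ormander formula on a K\"ahler manifold (see \cite{Hor65,Siu82,Bern10}) has a nonnegative boundary term, and it gives
\[
\|\dbar\alpha_\nu\|^2_\nu+\|\dbar^*_\nu\alpha_\nu\|_\nu^2\geq\|\dbar{*\alpha_\nu}\|_\nu^2+([i\partial\dbar\psi,\Lambda]\alpha_\nu,\alpha_\nu)_\nu-\|\delta_\nu^{1/2}\alpha_\nu\|^2_\nu .
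\]
We have $\|\delta_\nu^{1/2}\alpha_\nu\|_\nu\leq\|\delta_\nu^{1/2}\alpha\|+C\|y_\nu\|_\nu$, which tends to $0$ by dominated convergence and \eqref{eq:strong}. By \eqref{eq:strong}, the left hand side and the term with $\psi$ converge to the corresponding terms for $\alpha$. Finally $\dbar{*\alpha_\nu}\to\dbar{*\alpha}$ as distributions, so $\|\dbar{*\alpha}\|\leq\liminf\|\dbar{*\alpha_\nu}\|_\nu$. This proves \eqref{eq:bochner} on $G$.

\emph{Step 2.} We patch by the IMS localization formula (cf. \cite{Sim83}). Cover $\overline\Omega$ by finitely many balls $W_i$ as in Step 1. Choose real $\chi_i\in C_c^\infty(W_i)$ with $\sum\chi_i^2=1$ near $\overline\Omega$. If $c\in\Dom\dbar$ on $\Omega\cap W_i$, then $\chi_ic\in\Dom\dbar$ on $\Omega$. Hence $\chi_i\alpha\in\Dom\dbar^*$ on $\Omega\cap W_i$, with
\[
\dbar^*(\chi_i\alpha)=\chi_i\dbar^*\alpha-(\dbar\chi_i\wedge)^*\alpha .
\]
Apply Step 1 to each $\chi_i\alpha$ and add. In particular $\dbar{*\alpha}$ is $L^2$. The cross terms cancel, because $\sum\chi_i\,d\chi_i=0$. The remaining terms with derivatives of $\chi_i$ are the same on the two sides, because $*\alpha$ has bidegree $(N-k,0)$ and so
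\[
|\dbar\chi_i\wedge\alpha|^2+|(\dbar\chi_i\wedge)^*\alpha|^2=|\dbar\chi_i|^2|\alpha|^2=|\dbar\chi_i\wedge*\alpha|^2 .
\]
What is left is \eqref{eq:bochner}. Step 1 is local, so the argument also covers the twisted case.
\end{proof}

Regularization errors that tend to zero only almost everywhere were already used in \cite{Dem82}. If $h$ is smooth, comparing \eqref{eq:bochner} with the Bochner-Kodaira identity on test forms shows that Definition \ref{de:q} is equivalent to the pointwise condition.

\subsection{The $\dbar$-equation}

\begin{corollary}\label{co:solve}
Let $\eta,\lambda$ be smooth positive functions near $\overline\Omega$, and put
\[
\theta:=\eta\,i\partial\dbar\psi-i\partial\dbar\eta-\lambda^{-1}i\partial\eta\wedge\dbar\eta .
\]
Let $F$ be a closed $L^2$-form of bidegree $(N,k)$, $k\geq q+1$. Assume that $|(F,\alpha)|^2\leq M\,([\theta,\Lambda]\alpha,\alpha)$ for all $L^2$-forms $\alpha$. Then $F=\dbar V$ with $\|(\eta+\lambda)^{-1/2}V\|^2\leq M$. One may also take $\eta=1$, $\lambda=0$ and $\theta=i\partial\dbar\psi$.
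\end{corollary}

\begin{proof}
Let $\alpha\in\Dom\dbar^*$ be closed, and put $\gamma=(\dbar\eta\wedge)^*\alpha$. For the weight $\psi-\log\eta$, the adjoint of $\dbar$ sends $\alpha$ to $\dbar^*\alpha-\gamma/\eta$. Also $\langle[i\partial\eta\wedge\dbar\eta,\Lambda]\alpha,\alpha\rangle=|\gamma|^2$. So \eqref{eq:bochner} for that weight gives
\[
\|\eta^{1/2}\dbar^*\alpha\|^2-2\operatorname{Re}(\dbar^*\alpha,\gamma)\geq([\eta\,i\partial\dbar\psi-i\partial\dbar\eta,\Lambda]\alpha,\alpha).
\]
By the Cauchy-Schwarz inequality, $([\theta,\Lambda]\alpha,\alpha)\leq\|(\eta+\lambda)^{1/2}\dbar^*\alpha\|^2$. Projecting an arbitrary $\alpha\in\Dom\dbar^*$ to $\ker\dbar$ changes neither $(F,\alpha)$ nor $\dbar^*\alpha$. Hence $|(F,\alpha)|^2\leq M\|(\eta+\lambda)^{1/2}\dbar^*\alpha\|^2$ on $\Dom\dbar^*$, and the Riesz representation theorem gives $V$. The last case follows in the same way, directly from \eqref{eq:bochner}.
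\end{proof}

We shall apply this to pull-backs from $B$, for which
\begin{equation}\label{eq:iota}
\Big\langle\Big[i\sum dt^j\wedge d\bar t^j,\Lambda\Big]\alpha,\alpha\Big\rangle=\sum|\iota_j\alpha|^2,\qquad\Big\langle\sum d\bar t^j\wedge U_j,\alpha\Big\rangle=\sum\langle U_j,\iota_j\alpha\rangle .
\end{equation}

\section{Positivity of the direct images}

\subsection{The $L^2$-metric}\label{ss:metric}
Let $D\subset B$ be a Stein open set. A closed, locally $L^2$ form $U$ of bidegree $(N,k)$ on $\X_D$ defines a class
\[
[U]\in H^k(\X_D,K_\X\otimes\E)=\Gamma(D,K_B\otimes\F^k).
\]
The map $U\mapsto[U]$ is continuous for the Fr\'echet topology of the right hand side. Indeed, the displayed identification is a topological isomorphism for the \v Cech topology \cite[Lemma II.1]{Pr71}. The map from \v Cech cochains to $L^2$-forms is a continuous quasi-isomorphism of Fr\'echet complexes, so it induces a topological isomorphism by the open mapping theorem.

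By generic flatness \cite{Fri67} and Grauert's theorems \cite[Chapter III]{BS76}, there is a proper analytic subset $Z\subset B$ with the following properties. Over $B\setminus Z$, the map $\pi$ is a submersion, $\OO(E)/\E$ is flat, and all the $\F^k$ are locally free. For $t\notin Z$, restriction gives
\begin{equation}\label{eq:base}
\F^k(t)=H^k(X_t,K_{X_t}\otimes\E_t),
\end{equation}
where $\E_t$ is the image of $\E$ in $\OO(E_t)$.

Cover $\X_{B\setminus Z}$ by countably many product charts $W'\times D'$, on each of which $\E$ is generated by finitely many $L^2$-sections $g_a$. Call $t\notin Z$ \emph{good} if $h_t$ is finite almost everywhere and $t$ is a Lebesgue point of all the integrable maps
\[
D'\ni\tau\mapsto h(g_a,g_b)(\cdot,\tau)\in L^1(W')
\]
with $t\in D'$. Almost every $t$ is good.

For good $t$, the restrictions of the $g_a$ are $L^2$, so (L2) gives $\E_t=\E(h_t)$. The metric $h_t$ satisfies (a). Thus \eqref{eq:base} is the $L^2$-Dolbeault cohomology of $X_t$. It is finite-dimensional, so $\dbar$ has closed range, and each class $v$ has a unique representative of least norm. This is the harmonic representative, and its norm $\|v\|_t$ defines the $L^2$-metric.

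For an $(N,k)$-form $U$, define $\varrho_U$ on $B\setminus Z$ by $\pi_*(|U|^2\omega^N/N!)=\varrho_U\,d\mu$. In an orthonormal coframe whose first $m$ elements span $\pi^*T_B^*$, one sees that
\begin{equation}\label{eq:rho}
\varrho_U(t)\geq\|U_t\|^2,\ \text{ with equality if $U$ is vertical along }X_t .
\end{equation}
If $U$ is admissible, then every good point is a Lebesgue point of $\varrho_U$.

Fix a countable family $\mathcal B$ of admissible forms as follows. It consists of the finite sums of products of the $g_a$ with test forms, taken from a countable $C^1$-dense set in each chart. By Lemma \ref{le:dense}, for every good $t$ the forms $b_t$, $b\in\mathcal B$, are dense in $\Dom\dbar$ on $X_t$.

\begin{lemma}\label{le:rep}
Let $D$ be a Stein coordinate open set.
\begin{enumerate}
\item The $L^2$-metric is measurable. If $U$ is closed and locally $L^2$ on $\X_D$, then $U_t$ represents $[U](t)$ for almost every $t$. In particular, $\int_D\|[U]\|^2d\mu\leq\|U\|^2$.
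\item Let $t_0\in D$ be good, $v\in\F^k(t_0)$ and $\varepsilon>0$. There is a closed admissible form $U$ on $\X_D$ with $[U](t_0)=v$ and $\varrho_U(t_0)\leq\|v\|^2+\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\in\Gamma(D,\F^k)$, and let $U'$ be the admissible representative built from a \v Cech cocycle. The restricted cocycle gives $U'_t$. So $U'_t$ represents $s(t)$ for every good $t$, and
\begin{equation}\label{eq:inf}
\|s(t)\|_t=\inf_{b\in\mathcal B}\|(U'+\dbar b)_t\| .
\end{equation}
This proves measurability. Any other representative is $U=U'+\dbar b$ with $b$ locally $L^2$. By Fubini's theorem, tested against countably many forms, $(\dbar b)_t=\dbar(b_t)$ on $X_t$ for almost every $t$. Together with \eqref{eq:rho}, this gives (1).

For (2), choose $s$ with $s(t_0)=v$. By \eqref{eq:inf}, it has an admissible representative $U''$ with $\|U''_{t_0}\|^2\leq\|v\|^2+\varepsilon$. Near $X_{t_0}$, write $U''$ as a vertical form plus $\sum d\bar t^j\wedge b_j$. The $b_j$ can be obtained from $U''$ by smooth linear maps on scalar forms, so they are admissible. Let $\chi$ be a cut-off function on $D$, with small support and equal to $1$ near $t_0$. Put
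\[
U=U''-\dbar\Big(\chi\sum(\bar t^j-\bar t_0^j)\,b_j\Big).
\]
Then $U$ is vertical along $X_{t_0}$ and $U_{t_0}=U''_{t_0}$. Now apply \eqref{eq:rho}.
\end{proof}

\subsection{Extension with the optimal constant}
The auxiliary functions in the next proof are those of B\l ocki \cite{Bl13} and Guan--Zhou \cite{GZ15}. For cohomology classes of pseudo-effective line bundles, a more general extension theorem is proved in \cite{QZZ26}.

\begin{theorem}\label{th:ext}
Let $D=\{|t|<r\}$ be a coordinate ball with good centre, and let $v\in\F^q(0)$. There is a closed $(N,q)$-form $U$ on $\X_D$ with
\[
[U](0)=v,\qquad\|U\|^2\leq\mu(D)\,\|v\|^2 .
\]
\end{theorem}

\begin{proof}
Let $\tilde U$ be given by Lemma \ref{le:rep}(2), and fix a smaller concentric ball $D'$. Put $\Psi=m\log(|t|^2/r^2)$. Fix $\chi\in C_c^\infty((0,1))$ with $\chi\geq0$ and $\int\chi=1$. For large $T$, define the convex function $\Phi$ on $\mathbb R$ by $\Phi''(y)=\chi(y+T)$ and $\Phi(y)=y$ for $y\geq1-T$. Then $\Phi(y)\geq y$, and $\Phi$ is constant for $y\leq-T$. So $x:=-\Phi(\Psi)$ is smooth and positive near $\overline{D'}$. Put
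\[
e^{-\psi}=1-e^{-x},\qquad\eta=\frac{x}{1-e^{-x}}-1,\qquad\lambda=e^x-\frac{x}{1-e^{-x}} .
\]
We have $\eta,\lambda>0$, and as functions of $x$,
\[
\eta'-\eta\psi'=1,\qquad\eta'=-\lambda\psi',\qquad(\eta+\lambda)e^{\psi}=e^x .
\]
The first two identities imply $\eta\psi''-\eta''=\eta'^2/\lambda$. Hence the form $\theta$ of Corollary \ref{co:solve} is
\[
\theta=-i\partial\dbar x\geq\Phi''(\Psi)\,i\partial\Psi\wedge\dbar\Psi .
\]
Apply that corollary on $\X_{D'}$ to the $q$-semipositive metric $he^{-\Psi}$ and the form
\[
F=\dbar(\Phi'(\Psi)\tilde U)=\Phi''(\Psi)\,\dbar\Psi\wedge\tilde U .
\]
By the Cauchy-Schwarz inequality and $e^{-\psi}\leq1$, we may take
\[
M=M_T:=\int_D\chi(\Psi+T)\,e^{-\Psi}\varrho_{\tilde U}\,d\mu .
\]
We get $V$ with $\dbar V=F$ and $\int|V|_h^2e^{\Phi(\Psi)-\Psi}\leq M_T$. In particular $\|V\|^2\leq M_T$. Since $\mu(\{\Psi<y\})=\mu(D)e^y$ and $0$ is a Lebesgue point of $\varrho_{\tilde U}$, we have $M_T\to\mu(D)\varrho_{\tilde U}(0)$ as $T\to\infty$. So the closed form
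\[
U_T:=(1-\Phi'(\Psi))\tilde U+V
\]
satisfies $\limsup_T\|U_T\|^2\leq\mu(D)(\|v\|^2+\varepsilon)$ on $\X_{D'}$.

Near $X_0$, the form $U_T-\tilde U=V$ is closed and $L^2$ for $he^{-\Psi}$. Its class therefore comes from the cohomology of $K_\X\otimes\E(he^{-\Psi})$. Sections of $\E(he^{-\Psi})$ vanish on $X_0$, because $|t|^{-2m}$ is not integrable. By \eqref{eq:base}, $[U_T](0)=[\tilde U](0)=v$.

Finally let $\varepsilon\to0$ and $D'\nearrow D$, and take a weak limit. The condition $[U](0)=v$ is preserved, since $U\mapsto[U](0)$ is continuous and linear.
\end{proof}

\subsection{Positivity in degree $q$}\ \

\medskip
\textbf{Proof of Theorem \ref{th:main}}: Steps 1 and 2 follow the method of \cite{GZ15,HPS18}. For a local homomorphism $\xi:\F^q\to\OO_B$ and good $t$, let $\|\xi\|_t$ be the dual $L^2$-norm.

\emph{Step 1: Griffiths-semipositivity.} Fix any $t_0$ in the domain of $\xi$, possibly in $Z$, and a small $r>0$. Let $t$ be a good point with $|t-t_0|<r/2$, and let $v\in\F^q(t)$ be a unit vector with $\xi(v)=\|\xi\|_t$. Extend $v$ by Theorem \ref{th:ext} to the ball of centre $t$ and radius $2r$. This ball contains the ball $D_0$ of centre $t_0$ and radius $r$. The map $U\mapsto\xi([U])$ is continuous from closed $L^2$-forms on $\X_{D_0}$ to $\OO(D_0)$. Hence $\|\xi\|_t$ is bounded for good $t$ near $t_0$.

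Next let $D$ be a ball centred at a good point $t$, in any linear coordinates. Let $s=[U]$ be the extension to $D$ of the same vector $v$, and write $\langle\cdot\rangle_D$ for the mean over $D$. By Jensen's inequality and Lemma \ref{le:rep}(1),
\[
\log\|\xi\|_t^2\leq\big\langle\log|\xi(s)|^2\big\rangle_D\leq\big\langle\log\|\xi\|^2\big\rangle_D+\log\big\langle\|s\|^2\big\rangle_D\leq\big\langle\log\|\xi\|^2\big\rangle_D .
\]
So if $\xi\neq0$, then $\log\|\xi\|^2$ is locally integrable. Its convolutions have the sub-mean value property on all complex ellipsoids, and are therefore plurisubharmonic. Thus $\log\|\xi\|^2$ equals a plurisubharmonic function almost everywhere.

The exponential of that function is given at every point $t$ by the limit of the means of $\|\xi\|^2$ over small balls centred at $t$. Call this limit $|\xi|^2_{H^*}(t)$. It is a Hermitian form in $\xi$. On $B'$ it depends only on $\xi(t)$, by the local bound above. Its dual $H$ is Griffiths-semipositive and equals the $L^2$-metric almost everywhere. Uniqueness holds because a plurisubharmonic function is determined by its values almost everywhere.

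\emph{Step 2: the minimal extension property.} Let $D=\{|t|<r\}$ have its centre in $B'$. Let $S$ be the set of values $[U](0)$ modulo torsion, where $U$ is closed on $\X_D$ and $\|U\|^2\leq\mu(D)$. It is compact, convex and balanced.

Given $\xi$ near $0$, choose good points $t_i\to0$ with $\|\xi\|_{t_i}\to|\xi|_{H^*}(0)$. Theorem \ref{th:ext}, on the ball of centre $t_i$ and radius $r-|t_i|$, gives $U_i$ with $\|U_i\|^2\leq\mu(D)$ and $\xi([U_i])(t_i)=\|\xi\|_{t_i}$. Along a subsequence, $U_i$ converges weakly to some $U$, and $\xi([U_i])$ converges to $\xi([U])$ uniformly near $0$. Thus $\sup_S|\xi|\geq|\xi|_{H^*}(0)$ for every $\xi$. By the Hahn-Banach theorem, $S$ contains the unit ball of $H$. Now apply Lemma \ref{le:rep}(1).

\emph{Step 3: decomposability.} The idea, which appears for product families in \cite[Section 2.2]{Wang16}, is that closed forms make up a Nakano-semipositive bundle. Let $D$ be a ball, relatively compact in a coordinate ball in $B'$. Let $\mathcal K$ be the Hilbert space of closed $L^2$-forms of bidegree $(N,q)$ on $\X_D$. For $\nu\geq1$ and $\tau\in D$, give it the norm
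\[
\|U\|^2_{\nu,\tau}=c_\nu\int_D\varrho_U\,e^{-\nu|t-\tau|^2}d\mu,\qquad c_\nu^{-1}=\int_{\C^m}e^{-\nu|t|^2}d\mu .
\]
For fixed $\nu$, this is a smooth metric on the trivial Hilbert bundle $\mathcal K\times D$. This bundle is a subbundle of the bundle of all $L^2$-forms. As in \cite[Sections 2 and 3]{Bern09}, its curvature in the variable $\tau$ is
\[
\sum(\Theta_{j\bar k}U_j,U_k)=\nu\sum\|U_j\|_{\nu,\tau}^2-\|V\|^2_{\nu,\tau}.
\]
Here $V$ is the component of $\nu\sum(\bar\tau^j-\bar t^j)U_j$ orthogonal to $\mathcal K$. In other words, $V$ is the minimal solution of $\dbar V=-\nu\sum d\bar t^j\wedge U_j$. Corollary \ref{co:solve} with $\psi=\nu|t-\tau|^2$, together with \eqref{eq:iota}, gives $\|V\|_{\nu,\tau}^2\leq\nu\sum\|U_j\|^2_{\nu,\tau}$. So $\mathcal K\times D$ is Nakano-semipositive.

The map $(U,\tau)\mapsto[U](\tau)$ is a holomorphic surjection onto $\F^q/\mathrm{torsion}$. Let $H_\nu$ be the quotient metric, which is smooth. By Griffiths' formula, its curvature is the compression of the curvature of $\mathcal K\times D$ plus a second fundamental form term, and that term is dual-Nakano-semipositive. So $H_\nu$ has decomposably semipositive curvature.

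It remains to prove convergence. At a good point $\tau$, Lemma \ref{le:rep}(2) and the Lebesgue property give $\limsup_\nu|v|_{H_\nu}\leq\|v\|_\tau$ for every $v$. Conversely, let $D_\tau\subset D$ be a ball centred at $\tau$, and put
\[
p_\nu=c_\nu\int_{D_\tau}e^{-\nu|t-\tau|^2}d\mu ,
\]
so that $p_\nu\to1$. The mean value property of $\xi([U])$, the Cauchy-Schwarz inequality, Lemma \ref{le:rep}(1) and \eqref{eq:rho} give
\[
p_\nu^2\,|\xi([U])(\tau)|^2\leq\|U\|^2_{\nu,\tau}\cdot c_\nu\int_{D_\tau}\|\xi\|_t^2\,e^{-\nu|t-\tau|^2}d\mu .
\]
Hence the $H_\nu^*$ are locally uniformly bounded, and $\limsup H_\nu^*\leq H^*$ almost everywhere. So $H_\nu^*\to H^*$ almost everywhere. \qed

\medskip
\textbf{Remark}: Where $H$ is smooth, its own curvature is decomposably semipositive. Indeed, on a trivial bundle the duals of smooth decomposably semipositive metrics form a convex cone, since a sum of two of them is induced on the diagonal of a direct sum. This cone is stable under translations and $C^2$-limits, hence under convolution with a test function $\rho\geq0$ of integral one. Now $H_\nu^**\rho\to H^**\rho$ in $C^2$, and $H^**\rho\to H^*$ in $C^2$ as $\rho$ tends to the Dirac mass.

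\subsection{Positivity in higher degrees}
For smooth Nakano-semipositive metrics, the following lemma goes back to Takegoshi \cite{Tg95}. For pseudo-effective line bundles see \cite[Section 2]{QZZ26}.

\begin{lemma}\label{le:lift}
Let $k>q$ or $k=q=0$. Every local section $s$ of $K_B\otimes\F^k$ has a unique closed, vertical, locally $L^2$ representative $\hat s$ such that $\hat s_t$ is harmonic for almost every $t$. The form $\hat s$ is smooth, and $s\mapsto\hat s$ is $\OO_B$-linear.
\end{lemma}

\begin{proof}
If $k=0$, take $\hat s=s$. Let $k>q$. By \eqref{eq:rho}, a vertical form is determined by its restrictions to almost all fibres. This gives uniqueness and linearity, and it reduces existence to a local question.

Let $D$ be a small coordinate ball, and use the weight $\psi=|t|^2$ on $\X_D$. Project an $L^2$-representative of $s$ to the orthogonal complement of the range of $\dbar$, and call the result $U$. It is closed, and $[U]=s$ by the continuity of $U\mapsto[U]$. Since $\dbar^*U=0$, formulas \eqref{eq:bochner} and \eqref{eq:iota} give $\dbar{*U}=0$ and $\iota_jU=0$ for all $j$. So $U$ is smooth and vertical.

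For $b\in\mathcal B$ and real $\chi\in C_c^\infty(D\setminus Z)$, verticality gives
\[
0=(U,\dbar(\chi b))=(U,\chi\dbar b)=\int_D\chi\,(U_t,\dbar b_t)\,e^{-\psi}d\mu .
\]
Hence, for almost every $t$, $U_t$ is orthogonal to $\dbar b_t$ for all $b\in\mathcal B$. By Lemma \ref{le:dense}, $U_t$ is harmonic.
\end{proof}

\textbf{Proof of Theorem \ref{th:nakano}}: If $s$ is a torsion section, then $\hat s_t=0$ for almost every $t$. So $\hat s=0$ and $s=[\hat s]=0$.

For the estimate we pass to the total space, as in \cite{DNWZ23,IMW24,QZZ26}. Given a measurable section $g=\sum g^as_a$, where $s_a$ is a local frame of $K_B\otimes\F^k$ on $B\setminus Z$, put $\hat g=\sum g^a\hat s_a$. Then $\varrho_{\hat g}=|g|_H^2$ almost everywhere.

Let $D$, $\psi$ and $f=\sum d\bar t^j\wedge f_j$ be as in Definition \ref{de:pos}(4), and let $M$ be the right hand side there. Put $\hat f=\sum d\bar t^j\wedge\hat f_j$. This form is locally $L^2$ on $\X_D$. Over $D\setminus Z$ it is locally $\sum f^a\wedge\hat s_a$, with closed scalar $(0,1)$-forms $f^a$. These are locally $L^2$, because $H^*$ is locally bounded. So $\hat f$ is closed over $D\setminus Z$. It is then closed on $\X_D$, since the equation $\dbar V=F$ between locally $L^2$ forms extends across analytic sets \cite[Lemme 6.9]{Dem82}.

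Diagonalize $i\partial\dbar\psi$ at each point of $D$. Then \eqref{eq:iota} gives
\[
|(\hat f,\alpha)|^2\leq M\,([i\partial\dbar\psi,\Lambda]\alpha,\alpha).
\]
Apply Corollary \ref{co:solve} over a Stein exhaustion of $D$ and take a weak limit. We get $V$ with $\dbar V=\hat f$ and $\int|V|^2e^{-\psi}\leq M$. Since $\hat f_t=0$, the form $V_t$ is closed for almost every $t$. Let $g(t)$ be its class. By \eqref{eq:rho}, $|g|_H^2\leq\varrho_V$ almost everywhere. It remains to check that $g$ is measurable and that $\dbar g=f$.

This is a local question on $B'$. In a local frame, $\phi=\log\det H^*$ is plurisubharmonic, as one sees from the approximations $H_\nu$ above. Since $H^*$ is bounded, $H\leq Ce^{-\phi}$. Let $Z'$ be the union of $Z$ with the zero set of the multiplier ideal of $(m+1)\phi$. It is a proper analytic set, and $H\in L^{m+1}_{\rm loc}$ outside $Z'$.

Near a point outside $Z'$, solve $\dbar g_0=f$ with $g_0$ in the unweighted $L^2$-space. By ellipticity and the Sobolev embedding, $g_0\in W^{1,2}_{\rm loc}\subset L^{2(m+1)/m}_{\rm loc}$. By H\"older's inequality, $|g_0|_H^2$ is locally integrable. Thus $V-\hat g_0$ is closed and locally $L^2$ for $h$. By Lemma \ref{le:rep}(1), $g-g_0$ agrees almost everywhere with the holomorphic section $[V-\hat g_0]$. So $g$ is measurable and $\dbar g=f$ outside $Z'$. The equation extends across $Z'$, as both sides are defined by locally $L^2$ forms. \qed

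\medskip
\textbf{Proof of Corollary \ref{co:van}}: Consider the Leray spectral sequence with
\[
E_2^{j,k}=H^j(B,K_B\otimes L\otimes\F^k).
\]
Represent a class of total degree $l>q$ by a harmonic form $U$ on the compact manifold $\X$. By Proposition \ref{pr:bochner}, twisted by $\pi^*L$, the form $U$ is vertical. The last paragraph of the proof of Lemma \ref{le:lift} shows that $U=\hat s$, where $s$ is the image of the class in $E_2^{0,l}$. So the edge map is injective. Hence $E_\infty^{j,k}=0$ for $j\geq1$ and $j+k>q$.

For $k>q$, the map $s\mapsto\hat s$ is a morphism from $K_B\otimes L\otimes\F^k$, placed in degree $k$, to the direct image of the $L^2$-Dolbeault complex. It induces the identity on the $k$-th cohomology sheaf. So all differentials leaving the row $k$ vanish. Differentials leaving a column $j\geq m-1$ vanish too, since they land in columns beyond $m$. Therefore $E_2^{j,k}=E_\infty^{j,k}=0$ in both cases of the corollary. \qed

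\section{Smooth families and the Weil-Petersson metric}

\textbf{Proof of Theorem \ref{th:smooth}}: Let $C\subset B$ be an embedded disc. By \eqref{eq:A}, the restriction of $E$ to $\X_C$ is $q$-semipositive. By Theorem \ref{th:nakano}, its direct images in degrees $k>q$ are torsion-free on $C$, hence locally free. The exact sequence of multiplication by a coordinate on $C$ then shows that $\dim H^{n,k}(E_t)$ is constant on $C$ for every $k>q$. So these dimensions are constant on $B$. By Grauert's base change theorem \cite[Chapter III]{BS76}, $\F^q$ commutes with base change. This gives the first assertion.

We next prove continuity. Fix $t_0\in B$ and an orthonormal basis of harmonic forms on $X_{t_0}$. Choose smooth closed forms $U^1,\dots,U^r$ near $X_{t_0}$ that restrict to this basis. Their classes generate $\F^q$ near $t_0$. So the functions $\xi_a=\xi([U^a])$, together with $t$, embed $\mathbb V$ locally in $B\times\C^r$.

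Let $\xi^{(i)}\in\mathbb V$ be unit vectors over points $t_i\to t_0$. Write $\xi^{(i)}=(\,\cdot\,,w_i)$, with $w_i$ a unit harmonic form on $X_{t_i}$. Trivialize the family smoothly. By elliptic estimates and Rellich's lemma, every subsequence of $w_i$ has a further subsequence that converges in $L^2$ to a unit harmonic form $w$ on $X_{t_0}$. Along it,
\[
\sum_a|\xi^{(i)}_a|^2=\sum_a|(U^a_{t_i},w_i)|^2\longrightarrow\sum_a|(U^a_{t_0},w)|^2=1 .
\]
Thus $\|\xi\|^2=(1+o(1))\sum|\xi_a|^2$, uniformly in $\xi$, as the base point tends to $t_0$. This proves continuity.

Finally, a holomorphic disc in $\mathbb V$ is a holomorphic map $\gamma:\Delta\to B$ together with a homomorphism $\xi:\gamma^*\F^q\to\OO_\Delta$. If $\gamma$ is constant, there is nothing to prove. Otherwise $\gamma$ is locally an embedding outside a discrete set. There we apply base change and Theorem \ref{th:main} to the restricted family. We find that $\log\|\xi\|$ agrees almost everywhere with a function that is subharmonic or identically $-\infty$. By continuity it is itself such a function, and this extends across the discrete set. \qed

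\medskip
\textbf{Remark}: In this situation \eqref{eq:base} holds for $k=q$ at every point, and $\varrho_U$ is continuous for smooth $U$. Hence the proof of Theorem \ref{th:ext} applies at every centre, including the points where $\mathbf A$ fails.

\medskip
\textbf{Proof of Corollary \ref{co:wp}}: Take $E=T^*_{\X/B}$ and $q=n-1$. A local holomorphic vector field $v$ on $B$ has a Kodaira-Spencer class in $R^1\pi_*T_{\X/B}$. Cup product with this class, followed by integration along the fibres, is a homomorphism $\F^{n-1}\to\OO_B$. Its value at each $t$ is $\kappa(v(t))$. So $\kappa:T_B\to\mathbb V$ is holomorphic, and Theorem \ref{th:smooth} applies. \qed

\end{document}
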